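\documentclass{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\df}{\,\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\KL}{KL}
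\DeclareMathOperator{\Var}{Var}

\title[Guided smoothing at near-linear cost]{Guided filtering and smoothing at near-linear cost,\\ uniformly over observation schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a semilinear diffusion in a Hilbert space with a stable linear part and a nonlinearity, of any size, that is bounded and Lipschitz into the Cameron--Martin space of the noise. We prove that on every time window of bounded length its smoothing distribution has a density with respect to the Kalman smoother of the linear part with bounded moments of all real orders. The bounds hold for data generated by the model. They depend neither on the time horizon nor on the linear Gaussian observation scheme, so the number of sensors, their precision and the observation times are arbitrary. It follows that the smoothing distribution on $[0,T]$ can be sampled to total variation error $\varepsilon$ from $T(T/\varepsilon)^{o(1)}$ unit-time simulations of the guided process, and the filtering distribution at any time from $\varepsilon^{-o(1)}$ such simulations, again uniformly over observation schemes. The joint posterior of the path and finitely many drift parameters can be sampled at polynomial cost. The results cover the stochastic Amari equation, and an example shows that the Cameron--Martin condition cannot be dropped.
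\end{abstract}

\maketitle

\section{Introduction}

Monte Carlo methods for data assimilation tend to deteriorate as the data improve. Adding sensors or making them more precise concentrates the posterior, and importance weights collapse. A longer record makes the path to be reconstructed longer as well. For spatially extended systems both effects come on top of an infinite-dimensional state.

Pieper-Sethmacher, Avitabile and van der Meulen \cite{PAM} approach such systems with \emph{guided processes}. They replace the intractable likelihood $h$ of the future observations by the likelihood $g$ under the linear part of the dynamics, and correct for this by a weight. The weight is exact, and the method is well defined in infinite dimensions. Their analysis does not say how close $g$ is to $h$, or how much simulation is needed.

This paper answers both questions for a class of equations that includes their case study. After normalisation, the ratio $h/g$ has moments that are bounded independently of the horizon and of the observation scheme. As a consequence, a draw from the nonlinear smoothing distribution takes only a sub-polynomial factor more simulation than a single forward path, however informative the data are.

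\subsection{Setup}
Let $H$ be a separable Hilbert space, let $T$ be a positive integer, and let $X$ be the mild solution of
\begin{equation}\label{eq:X}
\mathrm dX_t=[AX_t+F(t,X_t)]\df t+Q^{1/2}\df W_t,\qquad X_0=x_0,\quad t\in[0,T],
\end{equation}
which we assume to have continuous paths. The operator $A$ generates a strongly continuous semigroup $S$, the operator $Q$ is bounded, self-adjoint, nonnegative and injective, and $W$ is a cylindrical Wiener process.

\begin{assumption}\label{ass}
There are constants $M\ge1$ and $\omega,\tau,\beta,\lambda>0$ with the following properties.
\begin{itemize}
\item[(i)] $S_tQ^{1/2}=Q^{1/2}\tilde S_t$ for a strongly continuous semigroup $\tilde S$ on $H$, and
\[
\|S_t\|,\ \|\tilde S_t\|\le Me^{-\omega t},\qquad \int_0^\infty\|S_tQ^{1/2}\|_\HS^2\df t\le\tau .
\]
\item[(ii)] $F=Q^{1/2}b$ for a measurable $b:[0,T]\times H\to H$ with
\[
|b(t,x)|\le\beta,\qquad |b(t,x)-b(t,x')|\le\lambda|x-x'| .
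\]
\end{itemize}
\end{assumption}

If $S$ commutes with $Q$, one takes $\tilde S=S$. Neither $\beta$ nor $\lambda$ has to be small, so the dynamics may be multistable or chaotic. The assumption is in force unless stated otherwise.

An \emph{observation scheme} is any deterministic choice of finitely many times $0<t_1<\dots<t_n\le T$, bounded linear maps $L_i:H\to\R^{m_i}$ and positive definite matrices $\Sigma_i$. The data are $Y=(Y_1,\dots,Y_n)$ with
\begin{equation}\label{eq:Y}
Y_i=L_iX_{t_i}+\Sigma_i^{1/2}\epsilon_i ,
\end{equation}
where the $\epsilon_i$ are standard Gaussian vectors, independent of each other and of $W$. We wish to sample from the smoothing distribution $\pi=\P(X\in\cdot\mid Y)$, from the filtering distributions, and from the posterior of unknown parameters in $F$.

Errors are averaged over data generated by \eqref{eq:X}--\eqref{eq:Y}. Cost is counted in \emph{steps}. One step is an exact simulation of the guided process over a unit of time, together with its weight. The arithmetic within a step, and that of the linear Kalman recursions, depends on the discretisation and on the amount of data, and is not analysed here.

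\subsection{Related work}
The collapse of particle filters under informative observations is analysed in \cite{BBL,SBM,APSS}. It affects even the locally optimal proposal, which the one-step guided filters of \cite{LKBJ,PAM} imitate. It also occurs under Assumption~\ref{ass}. Indeed, take $A=-I$ and $F=0$, and observe $m$ eigenmodes of $Q$, each at a fixed signal-to-noise ratio. This gives $m$ independent copies of a scalar model, the standard example in which the required number of particles grows exponentially in $m$.

Local particle filters \cite{RvH} avoid collapse by using spatial structure and weak interactions. The filters of \cite{ZBCJK} remain well behaved as the observation noise vanishes, with convergence proved in fixed dimension and at a fixed time. Qualitative filter stability in infinite dimensions is established in \cite{TvH}.

Guiding by all future observations is developed in \cite{SMZ,MSM} and, in Hilbert spaces, in \cite{PAM}. Combined with resampling it gives a twisted particle filter, as in \cite{GJL,HBDD}. Error bounds for such methods that are polynomial in $T$ are known \emph{under hypotheses} on the ratio of the true and the approximate likelihood of the future. A uniform bound is assumed in \cite{ALV}, whose authors note that it is hard to verify except through strong mixing; see also \cite{HR}. Bounded $\chi^2$-divergences are assumed in \cite{G+}. Moment conditions for a fixed observation model, with data from that model, are used in \cite{LDM}. Our main contribution is to prove a bound on this ratio, with constants that do not involve the observations. We know of no earlier complexity bound for \eqref{eq:X}, with a nonlinearity of arbitrary size, that is polynomial in $T$ and uniform over observation schemes.

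In the absence of observations, our comparison theorem is akin to known integrability results for invariant densities of perturbed Ornstein--Uhlenbeck processes \cite{Shi,Wang,BSS}.

\subsection{Approach}
Let $\gamma$ be the Gaussian smoothing distribution obtained from the same data by setting $F=0$. On a long interval $\pi$ and $\gamma$ may be nearly singular. We show that they are comparable on each short interval $I$.

Given the data, the Gaussian degrees of freedom that determine the path on $I$ are exponentially localised near $I$. The rate does not depend on the scheme, because multiplying a path by a scalar function of time commutes with every observation operator. This is an instance of the Combes--Thomas argument \cite{CT}; see \cite{GSS} for related estimates in optimal control.

Along these degrees of freedom, the gradient of the logarithm of the Girsanov density is the sum of a bounded term and a stochastic integral against the \emph{true} driving noise. It therefore has Gaussian tails under the joint law of signal and data. Gross's inequality \cite{Gross} and a variant of the Herbst argument (cf.\ \cite{AMS}) turn this into moment bounds for $\mathrm d\pi/\mathrm d\gamma$ on $I$. The bounds on $h/g$ follow. So does decay of correlations under $\pi$, through a weak Poincar\'e inequality in the sense of \cite{RW}.

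The algorithms are assembled from known parts, namely conditional sequential Monte Carlo (SMC) \cite{ADH,ALV} and sampling in blocks with look-ahead (cf.\ \cite{DBS}). For every $\delta>0$ they achieve the following, uniformly over observation schemes.
\begin{itemize}
\item[(i)] Smoothing to error $\varepsilon$ in $O(T(T/\varepsilon)^\delta)$ steps (Theorem~\ref{thm:smooth}).
\item[(ii)] Filtering at any time to error $\varepsilon$ in $O(\varepsilon^{-\delta})$ steps (Theorem~\ref{thm:filter}).
\item[(iii)] Likelihood estimation with relative error $O(\sqrt{T/N})$ from $N$ particles (Theorem~\ref{thm:smc}), and posterior sampling of parameters at polynomial cost (Theorem~\ref{thm:param}).
\end{itemize}
They use the guided process and the weights of \cite{PAM}, but differ from the filter and the Metropolis--Hastings samplers proposed there.

\subsection{Outline}
Section~\ref{sec:measure} compares the nonlinear and the Gaussian smoother. Section~\ref{sec:filter} treats filtering, and Section~\ref{sec:smooth} treats smoothing and parameter estimation. Section~\ref{sec:case} gives examples and a lower bound. The proofs are in the appendices.

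\subsection{Frequently used notation}
We write $\E$ and $\|\cdot\|_p$ for expectation and $L^p$-norm under the joint law $\P$ of signal and data. Total variation is normalised to be at most one. Put
\[
\kappa=(2+\beta+\lambda)^{1+\beta^2}.
\]
The symbols $C$, $C_p$, $C_q$, \dots\ denote constants of the form $\kappa^a$, where $a$ depends only on $M,\omega,\tau$ and the subscripts. \emph{They never depend on $H$, $x_0$, $T$ or the observation scheme.}

A family of positive random variables $U$ is \emph{tame} if $\E[U^p]\le C_p$ for every real $p$, uniformly over the family. By the inequalities of H\"older and Jensen, the product or quotient of two tame variables is tame, and so is any $\P$-conditional expectation of a tame variable.

For a closed interval $I\subset[0,T]$, possibly a point, let $\cG_I$ be the completion of $\sigma(Y,X_t:t\in I)$, and write $\cG_t=\cG_{\{t\}}$. Integrals with respect to $\pi$ and $\gamma$ are taken with $Y$ held fixed, so that $\pi(u)=\E[u\mid Y]$.

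\section{Changes of measure}\label{sec:measure}

\subsection{The smoothing distribution}
Under a reference measure $\P^0$, let $B$ be a cylindrical Wiener process independent of the $\epsilon_i$, put
\[
X_t=S_tx_0+\int_0^tS_{t-s}Q^{1/2}\df B_s ,
\]
and define $Y$ by \eqref{eq:Y}. Let
\[
\cE_{s,t}=\exp\Big(\int_s^t\langle b(v,X_v),\mathrm dB_v\rangle-\frac12\int_s^t|b(v,X_v)|^2\df v\Big).
\]
By Girsanov's theorem, the measure $\P=\cE_{0,T}\P^0$ realises the model \eqref{eq:X}--\eqref{eq:Y}. With $\gamma=\P^0(X\in\cdot\mid Y)$, the density of $\pi$ with respect to $\gamma$ on $\cG_I$ is
\[
f_I=\frac{\E^0[\cE_{0,T}\mid\cG_I]}{\E^0[\cE_{0,T}\mid Y]} .
\]
We write $f_t=f_{\{t\}}$. The likelihood is a product of functions of single time points, so $X$ is a Markov process under both $\pi$ and $\gamma$.

The other upper bounds in the paper all rest on the following theorem.

\begin{theorem}\label{thm:local}
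For every $p\in\R$, every $l>0$ and every closed interval $I\subset[0,T]$ of length at most $l$,
\[
\E[f_I^{\,p}]\le C_{p,l}.
\]
\end{theorem}

\subsection{The guided distribution}
Let $h(t,x)$ and $g(t,x)$ be the densities of $(Y_i)_{t_i>t}$ given $X_t=x$, under $\P$ and $\P^0$ respectively, evaluated at the data. The score $G=\mathrm D_x\log g$ is affine in $x$ and is obtained from a backward Riccati equation. We use the following fact, which is the case $F=0$ of \cite[Section~2]{PAM}: under $\P^0(\cdot\mid Y)$, the process
\[
V_t=B_t-\int_0^tQ^{1/2}G(s,X_s)\df s
\]
is a cylindrical Wiener process.

The guided process solves
\begin{equation}\label{eq:guided}
\mathrm dX_t=[AX_t+F(t,X_t)+QG(t,X_t)]\df t+Q^{1/2}\df W_t .
\end{equation}
For an integer $i$, let $K_i(x,\cdot)$ be its law on $[i-1,i]$ when started from $x$. Substituting $V$ for $B$ gives $\cE_{i-1,i}=\cE_i^g\Psi_i$, where
\begin{equation}\label{eq:split}
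\cE^g_i=\exp\Big(\int_{i-1}^i\langle b,\mathrm dV\rangle-\frac12\int_{i-1}^i|b|^2\df t\Big),\qquad
\Psi_i=\exp\Big(\int_{i-1}^i\langle F,G\rangle(t,X_t)\df t\Big).
\end{equation}
By Girsanov's theorem, $\cE_i^g$ is the density of $K_i$ with respect to the transition kernel of $\gamma$.

For integers $0\le i\le j\le T$ define
\[
Z_j=\gamma(\cE_{0,j}),\qquad \pi_j=Z_j^{-1}\cE_{0,j}\,\gamma,\qquad r_{i,j}=\gamma(\cE_{i,j}\mid\cG_i).
\]
Thus $\pi_j$ is the smoothing distribution when $F$ is switched off after time $j$. On $[0,j]$ it is the guided distribution reweighted by $\Psi_1\cdots\Psi_j$. Bayes' formula gives $r_{j,T}=(h/g)(j,X_j)$, and hence
\[
\rho_j:=\frac{\mathrm d\pi}{\mathrm d\pi_j}\Big|_{\cG_{[0,j]}}=\frac{Z_j}{Z_T}\,\frac{h(j,X_j)}{g(j,X_j)} .
\]
The performance of particle methods is governed by the variables
\[
w_{i,j}=\Psi_i\,r_{i,j}\,Z_{i-1}/Z_j,\qquad 1\le i\le j\le T .
\]

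\begin{theorem}\label{thm:hg}
The families $(\rho_j)$, $(r_{i,j}Z_i/Z_j)$ and $(w_{i,j})$ are tame.
\end{theorem}

In particular, $h$ and $g$ agree up to a tame factor and a factor that depends only on the data. The latter has no effect on guiding or resampling.

\subsection{Forgetting}
Under the smoothing distribution, correlations decay faster than any power of the time lag, whatever the observation scheme.

\begin{theorem}\label{thm:forget}
Let $s,t\in[0,T]$ and $q\ge1$, and let $u$ be $\cG_s$-measurable. Then
\[
\big\|\E[u\mid\cG_t]-\E[u\mid Y]\big\|_2\le C_q(1+|t-s|)^{-q}\|u\|_8 .
\]
\end{theorem}

\section{Guided particle filtering}\label{sec:filter}

\subsection{The particle scheme}
Fix integers $0\le s<k\le T$ and a law $\nu$ for $X_s$. The target on the window $[s,k]$ is the probability measure
\begin{equation}\label{eq:mu}
\mu\ \propto\ \Psi_{s+1}\cdots\Psi_k\ \ \nu\otimes K_{s+1}\otimes\dots\otimes K_k .
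\end{equation}
Resampling takes place at integer times, regardless of when the observations are made.

\begin{algorithm}[Guided SMC]\label{alg:smc}\leavevmode
\begin{enumerate}
\item Draw $N$ independent points from $\nu$ and extend each by $K_{s+1}$.
\item For $i=s+2,\dots,k$, create $N$ new particles independently. Each selects a parent with probability proportional to $\Psi_{i-1}$ and extends its path by $K_i$.
\item Select a final particle with probability proportional to $\Psi_k$. Return its path $\hat X$, together with $\hat Z=\prod_{i=s+1}^k\big(N^{-1}\sum_{m=1}^N\Psi_i^{(m)}\big)$, where $\Psi_i^{(m)}$ is the weight of particle $m$ in generation $i$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:smc}
Run Algorithm~\ref{alg:smc} on $[0,T]$ with $\nu=\delta_{x_0}$, and let $\hat\pi$ be the law of $\hat X$ given $Y$. Then $\hat p=g(0,x_0)\hat Z$ is, given $Y$, an unbiased estimator of the likelihood $p(Y)=h(0,x_0)$, and
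\[
\E\,\KL(\pi\,\|\,\hat\pi)\le\frac{CT}N,\qquad \E\Big|\frac{\hat p}{p(Y)}-1\Big|\le C\sqrt{\frac TN}.
\]
\end{theorem}

\subsection{Moving steps}
The error of a single run decays only polynomially in the cost. A few conditional SMC moves improve this.

\begin{algorithm}[Window sampler with integer parameter $\ell\ge2$]\label{alg:window}
Set $N=\ell^3$.
\begin{enumerate}
\item Run Algorithm~\ref{alg:smc} independently $\ell$ times, and keep the path with the largest $\hat Z$.
\item Repeat the following $\ell$ times. Run Algorithm~\ref{alg:smc} with one of the $N$ particles frozen along the current path, and replace the current path by the output.
\end{enumerate}
\end{algorithm}

This takes at most $2\ell^4(k-s)$ steps.

\begin{proposition}\label{prop:window}
Let $k-s\le2\ell$. Let $\nu$ be either the marginal of $\gamma$ at time $s$, or the point mass at a draw from the marginal of $\pi$ at time $s$. Then the law $\hat\mu$ of the output of Algorithm~\ref{alg:window}, given $Y$ and $\nu$, satisfies
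\[
\E\|\hat\mu-\mu\|_\TV\le C_q\ell^{-q}\qquad\text{for all }q\ge1 .
\]
\end{proposition}

To filter at time $t>0$, use only the observations with $t_i\le t$, and set $k=\lceil t\rceil$ and $s=\max(k-\ell,0)$. Run Algorithm~\ref{alg:window} on $[s,k]$ with $\nu$ the marginal of $\gamma$ at time $s$, and return the value of the path at $t$. The Gaussian law $\nu$ is the Kalman filter at time $s$ reweighted by $g(s,\cdot)$. The method is therefore online, and data older than $s$ enter only through the linear Kalman filter.

\begin{theorem}\label{thm:filter}
This procedure takes at most $2\ell^5$ steps and $2\ell^4$ draws from $\nu$. Its output law $\hat\phi_t$ satisfies, for all $t$ and all $q\ge1$,
\[
\E\big\|\hat\phi_t-\P(X_t\in\cdot\mid Y_i:t_i\le t)\big\|_\TV\le C_q\ell^{-q}.
\]
In particular, for every $\delta>0$, an error $\varepsilon\in(0,1)$ is attained in $C_\delta\,\varepsilon^{-\delta}$ steps.
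\end{theorem}

\section{Guided smoothing}\label{sec:smooth}

\subsection{The case of known parameters}
The smoother builds the path from left to right, looking one block ahead.

\begin{algorithm}[Guided block smoother]\label{alg:smooth}
Compute $G$ once from all the data, and set $\hat X_0=x_0$. For each multiple $s$ of $\ell$ with $0\le s<T$, in increasing order:
\begin{enumerate}
\item Run Algorithm~\ref{alg:window} on $[s,\min(s+2\ell,T)]$ with $\nu=\delta_{\hat X_s}$.
\item Append the restriction of its output to $[s,\min(s+\ell,T)]$ to the path $\hat X$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:smooth}
Algorithm~\ref{alg:smooth} takes at most $4T\ell^4$ steps. The law $\hat\pi$ of the entire path $\hat X$ given $Y$ satisfies
\[
\E\|\hat\pi-\pi\|_\TV\le C_q\,T\ell^{-q}\qquad\text{for all }q\ge1 .
\]
In particular, for every $\delta>0$, an error $\varepsilon\in(0,1)$ is attained in $C_\delta\,T(T/\varepsilon)^\delta$ steps.
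\end{theorem}

\subsection{Parameter estimation}
Let $b=b_\theta$ depend on $\theta\in[0,1]^d$, where $\theta$ has an arbitrary prior $\varpi$. Suppose that Assumption~\ref{ass} holds with the same constants for all $\theta$, and that $|b_\theta(t,x)-b_{\theta'}(t,x)|\le\lambda|\theta-\theta'|$.

Draw $N'$ independent values from $\varpi$, and for each of them run Algorithm~\ref{alg:smc} on $[0,T]$ with $N$ particles. Select one of the resulting pairs $(\theta,\hat X)$ with probability proportional to its $\hat Z$.

\begin{theorem}\label{thm:param}
The law $\hat\Pi$ of the selected pair given $Y$ satisfies
\[
\E\big\|\hat\Pi-\P((\theta,X)\in\cdot\mid Y)\big\|_\TV\le C_d\Big(\frac TN+\frac{T^{d/2}}{N'}\Big),
\]
where $Y$ is generated with $\theta\sim\varpi$. Hence an error $\varepsilon$ is attained in $C_d\,T^{2+d/2}\varepsilon^{-2}$ steps.
\end{theorem}

No identifiability is assumed, and the posterior may be multimodal.

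\section{Case study: the stochastic Amari equation and other examples}\label{sec:case}

\subsection{Stochastic Amari equation}
Let $D$ be a flat torus, $H=L^2(D)$ and $A=-I$. Let $F(x)=k_F*(f\circ x)$, where the firing rate $f$ is bounded and Lipschitz. Suppose that $Q$ has summable eigenvalues $q_l>0$ in the Fourier basis. Then Assumption~\ref{ass}(i) holds with $M=\omega=1$ and $\tau=\frac12\sum_lq_l$. Part (ii) holds as soon as
\begin{equation}\label{eq:amari}
\sup_l\,q_l^{-1/2}\,|\hat k_F(l)|<\infty ,
\end{equation}
because $x\mapsto f\circ x$ is bounded and Lipschitz on $L^2(D)$.

In the case study of \cite{PAM}, $D$ is a circle and $q_l\asymp(1+|l|)^{-3}$. The kernel is a smooth function of the distance on the circle. It is therefore continuous and piecewise smooth, so $\hat k_F(l)=O(|l|^{-2})$. Thus \eqref{eq:amari} holds for all values of the kernel and firing-rate parameters, including those that produce Turing patterns and travelling waves. All Fourier--Galerkin truncations satisfy Assumption~\ref{ass} with the same constants. We do not claim that the resulting constants are of practical size.

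\subsection{Reaction--diffusion equations}
The assumption also holds for $H=L^2(0,1)$, the Dirichlet Laplacian $A$, space-time white noise $Q=I$, and $F(x)=f\circ x$ with $f$ bounded and Lipschitz.

\begin{remark}
The explicit dependence on $\kappa$ gives weaker results for unbounded reactions. Take $f(x)=x-x^3$ and $x_0=0$, and let $X^0$ be the stochastic convolution. The maximum principle for $X-X^0$ gives $\sup|X|\le1+2\sup|X^0|$ on $[0,T]\times[0,1]$. By Gaussian tail bounds on unit time intervals, this is $O(\sqrt{\log(2T/\varepsilon)})$ with probability at least $1-\varepsilon$. Truncating the argument of $f$ at that level changes the law of $(X,Y)$ by at most $\varepsilon$, and gives $\beta^2=O(\log^3(2T/\varepsilon))$. Theorem~\ref{thm:smooth}, applied to the truncated model, then yields error $O(\varepsilon)$ for the stochastic Allen--Cahn equation in $\exp(O(\log^4(2T/\varepsilon)))$ steps, still uniformly over observation schemes.
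\end{remark}

\subsection{The role of the Cameron--Martin condition}
It is not enough that $F$ be bounded and Lipschitz into $H$. Let $H$ be the space of square-summable sequences, and take $A=-I$, $Q=\operatorname{diag}(j^{-2})$, $x_0=0$, $T=1$ and
\[
F_j(x)=j^{-1}\sin(jx_j).
\]
This $F$ is bounded and $1$-Lipschitz. For $j\le m$, observe $j$ times the $j$th coordinate of $X_1$ with standard Gaussian noise.

\begin{proposition}\label{prop:lower}
There is an absolute constant $a<1$ such that any procedure that returns one of $N$ independent guided paths has
\[
\E\|\hat\pi-\pi\|_\TV\ge1-\sqrt N\,a^m .
\]
The same holds if $F_j$ is replaced by zero for $j>m$.
\end{proposition}

For $T=1$, Algorithms~\ref{alg:smc}, \ref{alg:window} and \ref{alg:smooth} are all of this form. The truncated example satisfies Assumption~\ref{ass} with $\beta^2=\lambda=m$, for which $\log\kappa=O(\beta^2\log(2+\beta))$. So for these algorithms the exponential dependence of the constants on $\beta^2$ is necessary, up to a logarithmic factor in the exponent.

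\appendix

\section{Proofs of Section \ref{sec:measure}}

We repeatedly use the following standard bound. If $\cE$ is a stochastic exponential whose integrand is bounded by $\beta$ and vanishes outside a deterministic set of times of measure $t$, then
\begin{equation}\label{eq:gir}
\E[\cE^r]\le\exp\big(\tfrac12|r^2-r|\beta^2t\big),\qquad r\in\R,
\end{equation}
under any measure for which the integrator is a Wiener process.

\subsection{Localisation of the Gaussian smoother}
Under $\P^0$, the pair $(B,(\epsilon_i))$ is an isonormal Gaussian process over
\[
\fh=L^2(0,T;H)\oplus\bigoplus_i\R^{m_i}.
\]
For $\eta=(u,e)\in\fh$ put
\[
z_t=\int_0^t\tilde S_{t-s}u_s\df s,\qquad J_t\eta=\int_0^tS_{t-s}Q^{1/2}u_s\df s=Q^{1/2}z_t .
\]
The operator $J_t$ is the Malliavin derivative of $X_t$. If $J_t\eta=0$ on an interval, then $z=0$ there because $Q$ is injective, and so $u=0$ almost everywhere there. Hence the increments of $B$ on $[s,t]$, and with them $\cE_{s,t}$, are measurable functions of the path of $X$ on $[s,t]$.

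Define
\begin{gather*}
\fn=\{\eta\in\fh:L_iJ_{t_i}\eta+\Sigma_i^{1/2}e_i=0\text{ for all }i\},\\
\fn_I=\{\eta\in\fn:J_t\eta=0\text{ for }t\in I\},\qquad \fk_I=\fn\ominus\fn_I ,
\end{gather*}
and let $P_I$ be the orthogonal projection onto $\fk_I$. The Gaussian variables indexed by $\fn^\perp$ generate $\sigma(Y)$, and those indexed by $\fn_I^\perp=\fn^\perp\oplus\fk_I$ generate $\cG_I$. Let $\zeta_I$ be the sequence of Gaussian coordinates in an orthonormal basis of $\fk_I$. Then $\cG_I=\sigma(Y,\zeta_I)$, and $\zeta_I$ is independent of $Y$ under $\P^0$.

\begin{lemma}\label{lem:loc}
Let $\alpha=\omega/(8M)$ and $d_I(t)=\operatorname{dist}(t,I)$. Every $\eta=(u,e)\in\fk_I$ satisfies
\begin{equation}\label{eq:loc}
\int_0^Te^{2\alpha d_I(t)}|u_t|^2\df t+\sum_ie^{2\alpha d_I(t_i)}|e_i|^2\le2|\eta|^2 .
\end{equation}
Moreover $\|J_tP_I\|_\HS^2\le c_0e^{-2\alpha d_I(t)}$, where $c_0$ depends only on $M,\omega,\tau$.
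\end{lemma}

\begin{proof}
Let $\chi=e^{2\alpha d_I}-1$ and $\eta^\chi=\big(\chi u+\chi'z,(\chi(t_i)e_i)_i\big)$. By Fubini's theorem,
\[
\int_0^t\tilde S_{t-s}\chi'(s)z_s\df s=\int_0^t(\chi(t)-\chi(v))\tilde S_{t-v}u_v\df v .
\]
Therefore $J_t\eta^\chi=\chi(t)J_t\eta$. Since $\eta\in\fn$ and $\chi$ vanishes on $I$, we get $\eta^\chi\in\fn_I$, and so $\langle\eta,\eta^\chi\rangle=0$. Writing $\Xi$ for the left side of \eqref{eq:loc}, this identity reads
\[
\Xi-|\eta|^2=-\int_0^T\chi'\langle u,z\rangle\df t\le2\alpha\|e^{\alpha d_I}u\|_{L^2}\|e^{\alpha d_I}z\|_{L^2}.
\]
The function $d_I$ is $1$-Lipschitz, so Young's convolution inequality gives
\[
\|e^{\alpha d_I}z\|_{L^2}\le\frac M{\omega-\alpha}\|e^{\alpha d_I}u\|_{L^2}.
\]
As $2\alpha M/(\omega-\alpha)\le\frac12$, we obtain $\Xi-|\eta|^2\le\Xi/2$, which is \eqref{eq:loc}.

For the second claim, factor $J_t$ on $\fk_I$ through the map $\eta\mapsto e^{\alpha d_I}u$, whose norm is at most $\sqrt2$. This gives
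\[
\|J_tP_I\|_\HS^2\le2\int_0^te^{-2\alpha d_I(s)}\|S_{t-s}Q^{1/2}\|_\HS^2\df s
\le2e^{-2\alpha d_I(t)}\sum_{k\ge0}e^{2\alpha(k+1)}M^2e^{-2\omega k}\tau .\qedhere
\]
\end{proof}

\subsection{A moment inequality}
In the next lemma the gradient is integrated against the tilted measure $e^v\nu$. This is what allows us to work under the true law of the signal.

\begin{lemma}\label{lem:lsi}
Let $\nu$ be a finite or countable product of standard Gaussian laws. Let $v$ belong to the Gaussian Sobolev spaces $\mathbb D^{1,r}$ for all $r<\infty$. Suppose that $\int e^{rv}\df\nu<\infty$ for all real $r$ and that $\int e^v\df\nu=1$. Then for $p\in\R$ and $c\ge2(1+|p|)^2$,
\[
\int e^{pv}\df\nu\le\int e^{c|\nabla v|^2}e^v\df\nu .
\]
\end{lemma}

\begin{proof}
Let $\Theta\ge0$ be the logarithm of the right side, which we may assume finite. The case $p\in[0,1]$ follows from Jensen's inequality. Put $\Lambda(r)=\log\int e^{rv}\df\nu$ and $\nu_r=e^{rv-\Lambda(r)}\nu$. The function $\psi(r)=\Lambda(r)/r$ extends smoothly through zero, and $\psi(1)=0$. Direct computation gives
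\[
\KL(\nu_r\|\nu)=r^2\psi'(r),\qquad \KL(\nu_r\|\nu_1)=r(r-1)\psi'(r)-\psi(r).
\]
In particular $\psi'\ge0$. Gross's inequality \cite{Gross} states that $\KL(\nu_r\|\nu)\le\frac{r^2}2\int|\nabla v|^2\df\nu_r$. Combining it with the variational formula for relative entropy, we find
\[
2c\,\psi'(r)\le c\int|\nabla v|^2\df\nu_r\le r(r-1)\psi'(r)-\psi(r)+\Theta .
\]
For $r$ between $1$ and $p$ we have $r(r-1)\le c$, so $c\psi'\le\Theta-\psi$. Hence $e^{r/c}(\Theta-\psi(r))$ is nondecreasing on that range.

If $p>1$, this gives $\psi(p)\le\Theta(p-1)/c$. If $p<0$, it gives $-\psi(p)\le\Theta(e^{(1-p)/c}-1)\le2\Theta(1-p)/c$. In both cases $\Lambda(p)=p\psi(p)\le\Theta$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:local}]
It suffices to treat $|p|\ge1$. We may also assume that $b(t,\cdot)$ is smooth, depends on finitely many coordinates and has finite-dimensional range. Indeed, projecting and mollifying gives such functions with the same $\beta$ and $\lambda$ that converge to $b$ pointwise. For a fixed horizon and scheme, their Girsanov densities converge in $L^1(\P^0)$. Along a subsequence these densities and the variables $f_I$ converge almost surely, and Fatou's lemma applies to $\E^0[\cE_{0,T}f_I^p]$.

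\emph{Step One: removing the nonlinearity near $I$.} For a radius $\varrho$ to be chosen, let $b'=b\,1_{\{d_I(t)>\varrho\}}$. Denote the objects associated with $b'$ by $\cE'$, $\P'$, $\E'$ and $f'_I$. The process $W'=B-\int b'\df t$ is a $\P'$-Wiener process. The Malliavin derivative of $\log\cE'$ in the direction $\eta=(u,e)$ is
\[
\int_0^T\langle b'(t,X_t),u_t\rangle\df t+\int_0^T\big\langle\mathrm D_xb'(t,X_t)J_t\eta,\ \mathrm dB_t-b'(t,X_t)\df t\big\rangle .
\]
Therefore
\[
P_I\mathrm D\log\cE'=P_I\big(b'(\cdot,X_\cdot),0\big)+\mathcal M_T,\qquad
\mathcal M_t=\int_0^t\big(\mathrm D_xb'(s,X_s)J_sP_I\big)^*\df W'_s .
\]
By \eqref{eq:loc} and the Cauchy--Schwarz inequality, the first term has squared norm at most $2\beta^2e^{-2\alpha\varrho}/\alpha$. By Lemma~\ref{lem:loc}, the squared Hilbert--Schmidt norm of the integrand of $\mathcal M$ is at most the deterministic function
\[
\varsigma(t)=c_0\lambda^2e^{-2\alpha d_I(t)}1_{\{d_I(t)>\varrho\}} .
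\]
Set $\sigma^2=(2\beta^2+c_0\lambda^2)e^{-2\alpha\varrho}/\alpha$. This bounds both the squared norm of the first term and $\int_0^T\varsigma\df t$. It\^o's formula gives
\[
\E'|\mathcal M_t|^{2k}\le k(2k-1)\int_0^t\varsigma(s)\,\E'|\mathcal M_s|^{2k-2}\df s .
\]
By induction $\E'|\mathcal M_T|^{2k}\le(2k-1)!!\,\sigma^{2k}$, and so $\E'\exp(|\mathcal M_T|^2/(4\sigma^2))\le\sqrt2$.

Let $c=2(2+4|p|)^2$, and choose the smallest $\varrho\ge0$ with $8c\sigma^2\le1$. Then $\varrho\le a\log(2+\beta+\lambda)$ with $a=a(p,M,\omega,\tau)$, and
\begin{equation}\label{eq:grad}
\E'\exp\big(c|P_I\mathrm D\log\cE'|^2\big)\le e^{1/4}\sqrt2\le2 .
\end{equation}

\emph{Step Two: moments of $f_I'$.} Let $\zeta^\perp$ be the Gaussian coordinates on $\fk_I^\perp$. They determine $Y$. Put
\[
\varphi=\frac{\cE'}{\E^0[\cE'\mid\zeta^\perp]},\qquad \tilde\P=\E^0[\cE'\mid\zeta^\perp]\,\P^0 ,
\]
so that $\P'=\varphi\tilde\P$. Under $\tilde\P$, the sequence $\zeta^\perp$ has its $\P'$-law, and $\zeta_I$ is an independent standard Gaussian sequence. In particular $Y$ has its $\P'$-law, and $\zeta_I$ given $Y$ has its $\gamma$-law. Hence $f_I'=\tilde\E[\varphi\mid\cG_I]$.

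For almost every $\zeta^\perp$, the function $\zeta_I\mapsto\log\varphi$ satisfies the hypotheses of Lemma~\ref{lem:lsi}, by \eqref{eq:gir} and Fubini's theorem. Its gradient is $P_I\mathrm D\log\cE'$. For $r=\pm4p$ the function $x\mapsto x^{r+1}$ is convex. Jensen's inequality, Lemma~\ref{lem:lsi} and \eqref{eq:grad} thus give
\[
\E'[(f'_I)^r]=\tilde\E[(f'_I)^{r+1}]\le\tilde\E[\varphi^{r+1}]\le\tilde\E\big[\varphi\exp(c|P_I\mathrm D\log\cE'|^2)\big]\le2 .
\]

\emph{Step Three: restoring the nonlinearity.} The density $\mathcal D=\mathrm d\P/\mathrm d\P'$ is the stochastic exponential of $\int\langle b-b',\mathrm dW'\rangle$. Its integrand lives on a set of times of measure at most $l+2\varrho$. By Bayes' formula,
\[
\E[f_I^p]=\E'\big[\mathcal D\,(f_I')^p\,\E'[\mathcal D\mid\cG_I]^p\,\E'[\mathcal D\mid Y]^{-p}\big].
\]
By the inequalities of H\"older and Jensen, this is at most
\[
\big(2\,\E'[\mathcal D^4]\,\E'[\mathcal D^{4p}]\,\E'[\mathcal D^{-4p}]\big)^{1/4}.
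\]
By \eqref{eq:gir} and the bound on $\varrho$, the last expression is at most $C_{p,l}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: hg}]
Let $Y_{\le j}=(Y_i)_{t_i\le j}$, and define
\begin{equation}\label{eq:a}
a_j=\frac{\E^0[\cE_{0,j}\mid\cG_j]}{\E^0[\cE_{0,j}\mid Y_{\le j}]} .
\end{equation}
By the Markov property, the numerator equals $\E^0[\cE_{0,j}\mid X_j,Y_{\le j}]$. So $a_0=1$, and for $j\ge1$ the variable $a_j$ is the density $f_j$ of the model with horizon $j$ and data $Y_{\le j}$. Under $\P$, the pair $(X_{[0,j]},Y_{\le j})$ follows that model. By Theorem~\ref{thm:local}, $a_j$ is tame, and hence so is $\gamma(a_j)=\E[a_j/f_j\mid Y]$.

On $\cG_j$ we have $\mathrm d\pi_j/\mathrm d\gamma=a_j/\gamma(a_j)$. Since $\rho_j$ is $\cG_j$-measurable, it follows that $\rho_j=f_j\gamma(a_j)/a_j$, which is tame.

The definitions and the Markov property give
\[
\E[\rho_j^{-1}\mid\cG_i]=\frac{r_{i,j}Z_T}{r_{i,T}Z_j},\qquad
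\frac{f_{[i-1,i]}}{f_{i-1}}=\frac{\cE_i^g\Psi_i\,r_{i,T}}{r_{i-1,T}} .
\]
Consequently
\begin{equation}\label{eq:w}
\frac{r_{i,j}Z_i}{Z_j}=\rho_i\,\E[\rho_j^{-1}\mid\cG_i],\qquad
w_{i,T}=\frac{\rho_{i-1}f_{[i-1,i]}}{f_{i-1}\cE_i^g},\qquad
w_{i,j}=w_{i,T}\,\E[\rho_j^{-1}\mid\cG_i].
\end{equation}
It remains to see that $\cE_i^g$ is tame. By the Cauchy--Schwarz inequality,
\[
\E[(\cE^g_i)^p]=\E\,\gamma\big(f_{[i-1,i]}(\cE^g_i)^p\big)\le\big(\E f_{[i-1,i]}\big)^{1/2}\big(\E\,\gamma((\cE^g_i)^{2p})\big)^{1/2},
\]
and the last factor is bounded by \eqref{eq:gir}, applied under $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forget}]
Assume that $\|u\|_8=1$ and $t>s$. The case $t<s$ is symmetric. Let $l_0=\alpha^{-1}\log4$.

\emph{Step One: the Gaussian smoother.} Consider two times $t',t''$ at distance $l_0$. By \eqref{eq:loc} and the Cauchy--Schwarz inequality, unit vectors $\eta'\in\fk_{\{t'\}}$ and $\eta''\in\fk_{\{t''\}}$ satisfy
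\[
|\langle\eta',\eta''\rangle|\le2e^{-\alpha l_0}=\tfrac12 .
\]
Gaussian conditional expectation acts on the $n$th Wiener chaos as the $n$th tensor power of the corresponding projection. Hence, for $\cG_{t'}$-measurable $v$, we have $\Var_\gamma(\gamma(v\mid\cG_{t''}))\le\frac14\Var_\gamma(v)$. It follows that for every $\cG_{t''}$-measurable $v'$,
\begin{equation}\label{eq:poin}
\Var_\gamma(v)\le\tfrac43\,\gamma\big((v-v')^2\big).
\end{equation}

\emph{Step Two: changing measure.} Let $I$ be an interval of length $l_0$, let $w$ be $\cG_I$-measurable with $\|w\|_4\le C$, and let $\vartheta\in(0,1)$. H\"older's inequality gives
\[
\E w^2\le\big(\E\gamma(w^2)\big)^{1-\vartheta}\big(\E[f_I^{1/\vartheta-1}w^2]\big)^\vartheta,\qquad
\E\gamma(w^2)\le\big(\E w^2\big)^{1-\vartheta}\big(\E[f_I^{-1/\vartheta}w^2]\big)^\vartheta .
\]
By Theorem~\ref{thm:local}, the last factor in each bound is at most $C_\vartheta$.

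\emph{Step Three: iteration.} For integers $j\ge0$ with $s+jl_0\le t$, put
\[
u_j=\E[u\mid\cG_{s+jl_0}],\qquad v_j=\|u_j-\pi(u)\|_2^2 .
\]
By the Markov property, $u_j=\E[u\mid\cG_{[s+jl_0,T]}]$ is a reverse martingale, so $v_j-v_{j+1}=\|u_j-u_{j+1}\|_2^2$. Moreover $\|u_j\|_8\le1$, and $\|\gamma(u_j)\|_4\le\|u_j/f_{s+jl_0}\|_4\le C$.

The conditional mean minimises the quadratic error. Using this, then Step Two, then \eqref{eq:poin}, and then Step Two again, we obtain
\[
v_j\le\|u_j-\gamma(u_j)\|_2^2\le C_\vartheta\big(\E\gamma((u_j-u_{j+1})^2)\big)^{1-\vartheta}\le C_\vartheta(v_j-v_{j+1})^{(1-\vartheta)^2}.
\]
Choose $\vartheta$ so that $(1-\vartheta)^{-2}=1+1/(2q)$. Then $v_j-v_{j+1}\ge v_j^{1+1/(2q)}/C_q$. By convexity, $v_j^{-1/(2q)}$ increases by at least $1/(2qC_q)$ at each step, as long as $v_j>0$. Therefore $v_j\le C_q(1+j)^{-2q}$. By the Markov property, the square of the norm in the statement is at most $v_j$ for $j=\lfloor(t-s)/l_0\rfloor$.
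\end{proof}

\section{Proofs of Sections \ref{sec:filter} and \ref{sec:smooth}}

\subsection{Particle estimates for fixed data}
Fix $Y$, a window $[s,k]$ and an initial law $\nu$. Let $\cZ_j$ be the normalising constant of \eqref{eq:mu} with $j$ in place of $k$, so that $\cZ_s=1$. By \eqref{eq:split}, $r_{i,j}$ is the expectation of $\Psi_{i+1}\cdots\Psi_j$ under the guided process, given its state at time $i$. For a path $x$ on $[s,k]$, put
\[
\tilde w_{i,j}(x)=\Psi_i(x)\,r_{i,j}(x_i)\frac{\cZ_{i-1}}{\cZ_j},\qquad
\Delta(x)=\sum_{i=s+1}^k\Big(1+\max_{i\le j\le k}\tilde w_{i,j}(x)\Big).
\]
Let $R=\hat Z/\cZ_k$. We write $\mathsf P$ and $\mathsf E$ for the randomness of the algorithm, with subscripts for frozen paths. Part (i) of the next lemma, and the minorisation in the proof of part (ii), follow \cite{ADH,ALV,HR}. We include the arguments because we need them without suprema over paths.

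\begin{lemma}\label{lem:particle}\leavevmode
\begin{itemize}
\item[(i)] For Algorithm~\ref{alg:smc}, $\mathsf P^*=R\,\mathsf P$ is a probability measure. Under it $\hat X\sim\mu$, and $\mathsf E^*[R\mid\hat X]\le e^{\Delta(\hat X)/N}$.
\item[(ii)] For Algorithm~\ref{alg:window}, $\|\hat\mu-\mu\|_\TV\le2e^{-\ell/40}+3\ell^2\mu(\Delta>N/8)$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step One: frozen particles.} Let $n_0=k-s$. Consider the system with one or two particles frozen along given paths. Let $\hat Z_i$ be the product of the average weights up to generation $i$, with $\hat Z_s=1$, and put
\[
U_{i,j}=\hat Z_{i-1}\frac1N\sum_m(\Psi_ir_{i,j})^{(m)},\qquad U_{s,j}=\cZ_j .
\]
Then $U_{i,i}=\hat Z_i$. Given the earlier generations, each free particle contributes $U_{i-1,j}/N$ to the mean of $U_{i,j}$. Hence
\[
\frac{\mathsf EU_{i,j}}{\cZ_j}\le\frac{\mathsf EU_{i-1,j}}{\cZ_j}+\frac{\mathsf EU_{i-1,i-1}}{\cZ_{i-1}}\cdot\frac1N\sum_{x\text{ frozen}}\tilde w_{i,j}(x).
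\]
Taking the maximum over $j$ and iterating in $i$ gives
\begin{equation}\label{eq:frozen}
\mathsf E_xR\le e^{(\Delta(x)-n_0)/N},\qquad \mathsf E_{x,x'}R\le e^{(\Delta(x)+\Delta(x')-2n_0)/N}.
\end{equation}

\emph{Step Two: the selected lineage.} Fix one free index in each generation. Consider the event that these indices form the selected lineage and carry the path $x'$. On this event the law of the system is the product of two factors. One is the law of the remaining particles when $x'$ is frozen at those indices. The other is
\[
(\nu\otimes K_{s+1}\otimes\dots\otimes K_k)(\mathrm dx')\prod_{i=s+1}^k\frac{\Psi_i(x')}{\sum_m\Psi_i^{(m)}}=\frac{\mu(\mathrm dx')}{N^{n_0}R}.
\]
For Algorithm~\ref{alg:smc}, sum over the $N^{n_0}$ lineages. This shows that $\mathsf P^*$ is a probability measure, that $\hat X\sim\mu$ under it, and that $\mathsf E^*[R\mid\hat X=x]=\mathsf E_xR$. Part (i) now follows from \eqref{eq:frozen}.

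Let $\mathcal K$ be the kernel of one move in Algorithm~\ref{alg:window}. It leaves $\mu$ invariant \cite{ADH,ALV}. Summing over the $(N-1)^{n_0}$ lineages that avoid the frozen particle gives
\[
\mathcal K(x,\mathrm dx')\ge(1-1/N)^{n_0}\,\mathsf E_{x,x'}[R^{-1}]\,\mu(\mathrm dx')\ge e^{-(\Delta(x)+\Delta(x'))/N}\mu(\mathrm dx').
\]
Here we used Jensen's inequality, \eqref{eq:frozen} and $1-1/N\ge e^{-2/N}$. With $\Gamma=\{\Delta\le N/8\}$, it follows that $\mathcal K(x,\cdot)\ge\frac12\mu(\cdot\cap\Gamma)$ for $x\in\Gamma$.

\emph{Step Three: initialisation and coupling.} Let $\delta=\mu(\Gamma^c)$. We may assume $\delta\le1/8$, since otherwise (ii) is trivial. We have
\[
\mathsf P^*(R<\tfrac12)\le\tfrac12,\qquad \mathsf P^*(R>10)\le\delta+e^{1/8}/10\le\tfrac14 .
\]
Hence $\mathsf P(R\ge\frac12)\ge\frac1{40}$. Outside an event of probability at most $e^{-\ell/40}$, the best of the $\ell$ initial runs therefore has $R\ge\frac12$. By (i), the probability that this happens and that its path lies in a set $\Gamma'$ is at most $\ell\,\mathsf E[2R\,1_{\Gamma'}(\hat X)]=2\ell\mu(\Gamma')$. By invariance, the same bound holds after each move.

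Couple this chain with a stationary one. The probability that either lies outside $\Gamma$ before one of the $\ell$ moves is at most $e^{-\ell/40}+\ell(2\ell+1)\delta$. Whenever both lie in $\Gamma$, they can be made to meet with probability at least $7/16$. Since $(9/16)^\ell\le e^{-\ell/40}$, part (ii) follows.
\end{proof}

\subsection{Proofs of Section \ref{sec:filter}}

\begin{proof}[Proof of Theorem \ref{thm:smc}]
Here $\mu=\pi$, $\tilde w_{i,j}=w_{i,j}$ and $\cZ_T=Z_T=h(0,x_0)/g(0,x_0)$. Thus $R=\hat p/p(Y)$, and $\mathsf ER=1$. Since $\E[\rho_j^{-1}\mid Y]=1$, equation \eqref{eq:w} and Theorems~\ref{thm:hg} and~\ref{thm:forget} give
\[
\E\max_{j\ge i}w_{i,j}\le\|w_{i,T}\|_2\Big(1+\sum_{j\ge i}\big\|\E[\rho_j^{-1}\mid\cG_i]-1\big\|_2\Big)\le C .
\]
Hence
\begin{equation}\label{eq:Delta}
\E\,\pi(\Delta)\le CT .
\end{equation}
By Lemma~\ref{lem:particle}(i) and Jensen's inequality,
\[
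\frac{\mathrm d\hat\pi}{\mathrm d\pi}(x)=\mathsf E^*[R^{-1}\mid\hat X=x]\ge e^{-\Delta(x)/N},\qquad
\KL(\mathsf P^*\|\mathsf P)=\mathsf E^*\log R\le\frac{\pi(\Delta)}N .
\]
The first bound and \eqref{eq:Delta} give the first claim. The second bound and Pinsker's inequality give $\mathsf E|R-1|\le(2\pi(\Delta)/N)^{1/2}$, and the second claim follows from \eqref{eq:Delta}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:window}]
Let $\cA=\sigma(Y)$ for the first choice of $\nu$, and $\cA=\cG_s$ for the second. In both cases $\mu$ is proportional to $\cE_{s,k}\,\gamma(\cdot\mid\cA)$, and $\cZ_j=\gamma(r_{s,j}\mid\cA)$.

The variable $\bar r=r_{s,j}Z_s/Z_j$ is tame by Theorem~\ref{thm:hg}. Therefore $\cZ_jZ_s/Z_j$, which equals either $\E[\bar r/f_s\mid Y]$ or $\bar r$, is tame. It follows that
\[
\tilde w_{i,j}=w_{i,j}\,\frac{\cZ_{i-1}Z_s/Z_{i-1}}{\cZ_jZ_s/Z_j}
\]
is tame. Bounding the maximum in $\Delta$ by a sum gives $\|\Delta\|_{2q}\le C_q\ell^2$.

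Recall $a_s$ from \eqref{eq:a}. On $\cG_{[s,k]}$, the density $\mathrm d\pi/\mathrm d\gamma$ equals $a_s\cE_{s,k}\rho_k$ times a function of $Y$. Consequently
\begin{equation}\label{eq:dens}
\frac{\mathrm d\mu}{\mathrm d\pi(\cdot\mid\cA)}=\frac{(a_s\rho_k)^{-1}}{\E[(a_s\rho_k)^{-1}\mid\cA]}\qquad\text{on }\cG_{[s,k]},
\end{equation}
and this density is tame. By the Cauchy--Schwarz and Markov inequalities,
\[
\E\,\mu(\Delta>N/8)\le C\,\P(\Delta>\ell^3/8)^{1/2}\le C_q\ell^{-q}.
\]
Since $q$ is arbitrary, Lemma~\ref{lem:particle}(ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:filter}]
Apply the preceding results to the model with horizon $k$ and the observations up to time $t$. The filter is then the marginal of $\pi$ at $t$, and $\rho_k=1$. By Proposition~\ref{prop:window}, it suffices to compare the marginals of $\mu$ and $\pi$ at $t$.

By \eqref{eq:dens}, the density between these marginals is $\E[u\mid\cG_t]$ with $u=a_s^{-1}/\pi(a_s^{-1})$. The variable $u$ is tame and $\cG_s$-measurable, and $\pi(u)=1$. If $s=0$, then $u=1$. Otherwise $t-s\ge\ell-1$, and Theorem~\ref{thm:forget} gives $\|\E[u\mid\cG_t]-1\|_2\le C_q\ell^{-q}$.

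The cost bound follows from $k-s\le\ell$. For the last claim take $q=\max(1,5/\delta)$ and $\ell=1+\lceil(C_q/\varepsilon)^{1/q}\rceil$.
\end{proof}

\subsection{Proofs of Section \ref{sec:smooth}}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Each unit interval lies in at most two windows, which gives the cost bound. For a block starting at $s$, put $s'=\min(s+\ell,T)$ and $k=\min(s+2\ell,T)$. Both $\hat\pi$ and $\pi$ are Markov from block to block. Replacing their kernels one at a time gives
\[
\|\hat\pi-\pi\|_\TV\le\sum_s\int\big\|\hat\mu_{s,x}-\pi(\cdot\mid X_s=x)\big\|_{\TV,[s,s']}\ \pi(X_s\in\mathrm dx).
\]
Here $\hat\mu_{s,x}$ is the output law of the window sampler started from $x$, and both measures are restricted to $[s,s']$. By Proposition~\ref{prop:window}, replacing $\hat\mu_{s,x}$ by its target changes each term by at most $C_q\ell^{-q}$ in expectation.

By \eqref{eq:dens} with $\cA=\cG_s$, the target has density $U/\E[U\mid\cG_s]$ on $\cG_{[s,s']}$ with respect to $\pi(\cdot\mid\cG_s)$, where $U=\E[\rho_k^{-1}\mid\cG_{s'}]$. Now
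\[
\E\Big|\frac U{\E[U\mid\cG_s]}-1\Big|\le\E\big|1-\E[U\mid\cG_s]\big|+\E|U-1|\le2\|U-1\|_2 .
\]
If $k=T$, then $U=1$. Otherwise $k-s'=\ell$, and Theorems~\ref{thm:hg} and~\ref{thm:forget} give $\|U-1\|_2\le C_q\ell^{-q}$. Summing over at most $T$ blocks proves the error bound. For the last claim take $q=\max(1,4/\delta)$ and $\ell=1+\lceil(C_qT/\varepsilon)^{1/q}\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:param}]
Let $p_\theta$ be the likelihood, let $\bar p=\int p_\theta\,\varpi(\mathrm d\theta)$, and let $\Pi$ be the joint posterior. The function $g$ does not depend on $\theta$, so the selection probabilities are proportional to the estimates $\hat p$. Let $\bar R$ be the average of these $N'$ estimates divided by $\bar p$.

Tilt the law of the whole procedure by $\bar R$. By Lemma~\ref{lem:particle}(i), the selected pair then has law $\Pi$, the selected run has the law $\mathsf P^*$ given its parameter, and the other $N'-1$ runs keep their original law. Given the selected pair $(\theta,x)$, the tilted mean of $\bar R$ is therefore at most $1+\Upsilon$, where
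\[
\Upsilon=\frac{p_\theta}{N'\bar p}\,e^{\Delta_\theta(x)/N}.
\]
Jensen's inequality gives $\mathrm d\hat\Pi/\mathrm d\Pi\ge(1+\Upsilon)^{-1}$. Hence, by \eqref{eq:Delta},
\[
\E\|\hat\Pi-\Pi\|_\TV\le\E\min(1,\Upsilon)\le\P(\Delta_\theta(X)>N)+\frac e{N'}\E\frac{p_\theta}{\bar p}\le\frac{CT}N+\frac e{N'}\E\frac{p_\theta}{\bar p}.
\]

To bound the last expectation, partition $[0,1]^d$ into at most $(1+\lambda\sqrt{dT})^d$ cubes on each of which $\lambda^2T|\theta-\theta'|^2\le1$. For $\theta,\theta'$ in the same cube, \eqref{eq:gir} with $r=2$ and the data processing inequality give $\E_\theta[p_\theta/p_{\theta'}]\le e$. For $\theta$ in a cube $\square$ of positive prior mass, Jensen's inequality gives
\[
\frac{p_\theta}{\bar p}\le\varpi(\square)^{-2}\int_\square\frac{p_\theta}{p_{\theta'}}\,\varpi(\mathrm d\theta').
\]
Each cube thus contributes at most $e$ to $\E[p_\theta/\bar p]$, which is therefore at most $C_dT^{d/2}$.
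\end{proof}

\section{Proofs of Section \ref{sec:case}}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
After multiplying the $j$th coordinate by $j$, the first $m$ coordinates and their observations are independent copies of the scalar model
\[
\mathrm dx_t=(-x_t+\sin x_t)\df t+\mathrm dW_t,\qquad x_0=0,\qquad y=x_1+\epsilon .
\]
Both $\pi$ and the guided law $K_1$ are products over the coordinates, and their factors agree for $j>m$.

In the scalar model, the density of the smoothing distribution with respect to the guided law is proportional to
\[
\exp\int_0^1\sin(x_t)\,G(t,x_t)\df t ,
\]
where $G(t,\cdot)$ is affine with negative slope, bounded away from zero on $[0,1)$. The exponent is continuous in the path and vanishes on the zero path. It is negative on a path that rises quickly enough to a large level at which the sine equals one, and then stays there. The guided law has full support among paths starting from zero, so the density is not almost surely constant. The Hellinger affinity $a(y)$ of the two scalar laws is therefore less than one for every $y$. Put $a=\E\,a(y)<1$.

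A procedure that returns one of $N$ guided paths has $\hat\pi\le NK_1$. Hence
\[
1-\|\hat\pi-\pi\|_\TV\le\int\sqrt{\mathrm d\hat\pi\,\mathrm d\pi}\le\sqrt N\prod_{j\le m}a(y_j).
\]
The $y_j$ are independent, and taking expectations completes the proof.
\end{proof}

\end{document}
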